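\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem*{informal}{Informal Statement}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\T{\mathbb{T}}
\def\ep{\mathrm{e}_p}
\def\e{\mathrm{e}}
\def\eps{\varepsilon}
\def\Poly{{\rm Poly}}
\def\bias{{\rm bias}}
\def\X{\mathbf{X}}
\def\y{\mathbf{y}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\Code{\mathcal{C}}
\def\Fam{\mathcal{F}}
\def\LL{\mathcal{L}}

\title{Bias implies structure for polynomials of linear degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study averages of polynomial phases on $\F_p^n$ when the degree grows with $n$. In bounded degree such averages are understood through the theorem that a biased polynomial has low rank. We prove a counterpart for all large degrees $r\le(\frac12-\delta)(p-1)n$. For every polynomial $P$ of degree at most $r$ there is a variety $V$ of \emph{bounded} degree such that $P$ is Gowers uniform outside $V$, and agrees on $V$ with a member of a fixed small family. This family has no more members than there are polynomials of degree $r-m$, where $m$ is any prescribed constant.

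The main ingredient is an inverse theorem for Hilbert functions: if many polynomials of degree $r$ vanish on a set, then a polynomial of bounded degree vanishes on nearly all of it. As applications, we identify the source of every large average over a system of linear forms, obtain large deviation estimates for these averages, and show that a typical biased polynomial is essentially constant on a variety of bounded degree.
\end{abstract}

\noindent{\sc Keywords:} higher-order Fourier analysis, bias and rank, Hilbert functions.

\tableofcontents

\section{Introduction}

Higher-order Fourier analysis reduces many counting problems in $\F_p^n$ to averages of the form
\begin{equation}\label{eq:avg}
\E_{\X}\left[\ep\big(P_1(L_1(\X))+\dots+P_\ell(L_\ell(\X))\big)\right],
\end{equation}
where the $L_j$ are linear forms, the $P_j$ are polynomials, and $\ep(a)=e^{2\pi ia/p}$. Hatami and Lovett~\cite{HL} proved a strong orthogonality theorem for these averages. If the $P_j$ are combinations of a high-rank family of homogeneous polynomials of degree less than $p$, then (\ref{eq:avg}) is either $1$ or negligible. They used it to settle a question of Gowers and Wolf on true complexity. The theory was later extended to all characteristics~\cite{HHL}, and Manners~\cite{Manners} obtained polynomial bounds for true complexity.

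Strong orthogonality rests on the theorem of Green and Tao~\cite{GT} and Kaufman and Lovett~\cite{KL} that a biased polynomial is a function of a few polynomials of lower degree. There has been much quantitative progress on this theorem and its relatives, see for example~\cite{Janzer,Milicevic,GP}. All of these results treat the degree as a constant. In coding theory and complexity theory, however, the degree is often a constant fraction of $n$.

Much less is known in that range. The lemma of Bogdanov and Viola~\cite{BV} approximates a biased polynomial by its derivatives, but it lowers the degree only by one. There are also upper bounds on the \emph{number} of biased polynomials~\cite{BHL,KLP,ASW,SS,BOY}. We ask what these polynomials look like.

There are two evident ways to produce a biased polynomial of large degree $r$. The first is to take a polynomial that vanishes on a variety of bounded degree, such as $x_1Q$ with $\deg Q=r-1$. When $r$ is linear in $n$, these form a space whose dimension is a constant fraction of the total. The second is to take a function of polynomials of much lower degree, such as $Q_1Q_2$ with $\deg Q_i=r/2$. These need not be related to any polynomial of bounded degree, but there are far fewer of them. Our main theorem says that every source of bias other than the first is rare, and that the same holds for Gowers norms.

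\begin{informal}[Theorem~\ref{thm:main}]
Let $r\le(\frac12-\delta)(p-1)n$ be large. Every polynomial $P$ of degree at most $r$ can be written as $P_0+HQ$, where $H$ has bounded degree, $P$ is Gowers uniform on $\{H\ne0\}$, and $P_0$ comes from a fixed family that is no larger than the set of polynomials of degree $r-m$.
\end{informal}

Here $m$ is an arbitrary constant. In particular the logarithm of the size of the family can be made an arbitrarily small fraction of the dimension of the space. It follows that for pairwise independent forms the whole of (\ref{eq:avg}), up to a small error, comes from configurations that lie in varieties of bounded degree (Corollary~\ref{cor:orth}). We deduce large deviation estimates for such averages (Corollary~\ref{cor:ld}). We also show that almost every polynomial of bias at least $\gamma$ is essentially constant on a variety of bounded degree and density about $\gamma$ (Corollary~\ref{cor:typical}).

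The variety comes from a second result, which concerns arbitrary sets. The largest possible number of polynomials of degree $r$ that vanish on a set of given size is known~\cite{Wei,HP}; see also~\cite{KS,NW}. We prove an inverse theorem, which applies even when the number is very far from this maximum.

\begin{informal}[Theorem~\ref{thm:hilbert}]
Let $r\le(\frac12-\delta)(p-1)n$ be large. For every $Z\subseteq\F_p^n$ there is a variety $V$ of bounded degree that contains almost all of $Z$, such that the polynomials of degree $r$ that vanish on $Z$ also vanish on $V$, after passing to a subspace of small codimension.
\end{informal}

Both proofs restrict $P$ to the cosets of a subspace of bounded dimension. A short description fixes all these restrictions modulo a code of small rate, and we then decode each restriction. The idea of describing a polynomial by a few of its derivatives is from~\cite{BV,KLP}. Bhowmick and Lovett~\cite{BL} used higher-order Fourier analysis to count polynomials of bounded degree. Our decoding lemma is a simple form of the chain rule argument used to study Reed--Muller codes on noisy channels~\cite{RP,AS}. The only deep results we need are the inverse theorems of Tao and Ziegler~\cite{TZ}, applied in bounded degree.

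Our results have two limitations. We bound the size of the exceptional family but do not describe its members, so we obtain no correlation bounds for explicit functions. We also give no useful bounds on the constants.

\paragraph{Paper organization}
Section~\ref{sec:def} fixes notation. Section~\ref{sec:results} states the theorems and derives their corollaries. Section~\ref{sec:hofa} collects what we need from higher-order Fourier analysis. Section~\ref{sec:flats} studies restrictions to flats and proves Theorem~\ref{thm:hilbert}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:open} lists open problems.

\section{Definitions and notations}\label{sec:def}

The prime $p$ is fixed, and all constants may depend on it. No constant depends on $n$ or $r$. We write $G=\F_p^n$, and $\mu$ for the uniform measure on $G$. We identify $\F_p$ with $\{0,\dots,p-1\}$ when convenient, and write $|\alpha|$ for the sum of the entries of $\alpha\in\{0,\dots,p-1\}^n$.

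Let $\Poly_r$ be the space of polynomial functions $G\to\F_p$ of degree at most $r$. Its dimension is
\[
K(r)=K_n(r)=\#\{\alpha\in\{0,\dots,p-1\}^n:|\alpha|\le r\}.
\]
The \emph{bias} of $P$ is $\bias(P)=|\E_x[\ep(P(x))]|$. A \emph{variety of degree at most $C$} is the zero set of a polynomial in $\Poly_C$.

\begin{definition}[Hilbert function]
For $Z\subseteq G$, let $I_r(Z)$ be the space of all $P\in\Poly_r$ that vanish on $Z$. The \emph{Hilbert function} of $Z$ is $h_r(Z)=K(r)-\dim I_r(Z)$.
\end{definition}

\begin{definition}[Admissible degree]
Let $0<\delta<\frac12$. We call $r$ \emph{$\delta$-admissible} if $r\le(\frac12-\delta)(p-1)n$.
\end{definition}

Note that a large admissible $r$ forces $n$ to be large. The sequence $K(0),K(1),\dots$ is a convolution of log-concave sequences. Hence it is log-concave, that is, the ratios $K(r)/K(r-1)$ are non-increasing.

\begin{lemma}\label{lem:growth}
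If $r$ is $\delta$-admissible, then $K(r-1)\le e^{-2\delta^2/(p-1)}K(r)$.
\end{lemma}

\begin{proof}
We may assume $r\ge1$. By log-concavity and Hoeffding's inequality,
$(K(r)/K(r-1))^{(p-1)n}\ge p^n/K(r)\ge e^{2\delta^2n}$.
\end{proof}

So $K(r-m)$ decays exponentially in $m$. We will often absorb a factor in front of $K(r-m)$ by increasing $m$.

We write $\Delta_yP(x)=P(x+y)-P(x)$, and $\widetilde\Delta_yf(x)=f(x+y)\overline{f(x)}$ for complex-valued $f$. The Gowers norms are defined by $\|f\|_{U^d}^{2^d}=\E[\widetilde\Delta_{y_1}\cdots\widetilde\Delta_{y_d}f(x)]$, and they increase with $d$. For a system $\LL=\{L_1,\dots,L_\ell\}$ of linear forms in $k$ variables, let $t_\LL(f)=\E_{\X\in G^k}[\prod_jf(L_j(\X))]$. \emph{In this paper the forms of a system are always nonzero and pairwise linearly independent.} The following is a weak form of the generalized von Neumann inequality.

\begin{lemma}[\cite{GTlinear}, see also~\cite{HL}]\label{lem:cs}
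If $|f_1|,\dots,|f_\ell|\le1$, then $\big|\E[\prod_jf_j(L_j(\X))]\big|\le\min_j\|f_j\|_{U^\ell}$.
\end{lemma}

For $\y=(y_1,\dots,y_w)\in G^w$ and $u\in\F_p^w$, let $u\cdot\y=\sum_iu_iy_i$. The points $x+u\cdot\y$ form a \emph{flat}. Lemma~\ref{lem:cs} applies to these $p^w$ linear forms in $(x,\y)$. If $x$ is fixed, $u\ne0$ and $\y$ is uniform, then $x+u\cdot\y$ is uniform in $G$.

\section{Polynomials of high degree}\label{sec:results}

\begin{theorem}[Main theorem]\label{thm:main}
For all $\delta,\eps>0$ and $d,m\ge1$ there is $C$ with the following property. For every $n$ and every $\delta$-admissible $r\ge C$, there is a family $\Fam$ of at most $p^{K(r-m)}$ pairs $(P_0,V)$, where $P_0\in\Poly_r$ and $V$ is a variety of degree at most $C$, such that for every $P\in\Poly_r$ some $(P_0,V)\in\Fam$ satisfies
\begin{enumerate}
\item[(i)] $P=P_0$ on $V$;
\item[(ii)] $\|1_{G\setminus V}\cdot\ep(aP)\|_{U^d}\le\eps$ for every nonzero $a\in\F_p$.
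\end{enumerate}
\end{theorem}

Condition (ii) gives $\mu(V)\ge\bias(P)-\eps$. Thus the variety of a biased polynomial stays large however large $m$ is. To recover the informal statement, take $H=1_{G\setminus V}$ and $Q=P-P_0$.

\subsection{Hilbert functions}

We first recall the extremal result. Let $\mathrm{val}(\alpha)=\sum_i\alpha_ip^{-i}$, and let $D_r(z)$ be the number of $\alpha\in\{0,\dots,p-1\}^n$ with $|\alpha|\le r$ and $\mathrm{val}(\alpha)\ge z$.

\begin{theorem}[\cite{Wei,HP}]\label{thm:ghw}
For $0\le z\le1$, the maximum of $\dim I_r(Z)$ over all $Z$ with $\mu(Z)\ge z$ is $D_r(z)$.
\end{theorem}

This theorem is used only in Corollaries~\ref{cor:ld} and~\ref{cor:typical}. Our inverse theorem is the following.

\begin{theorem}[Inverse theorem for Hilbert functions]\label{thm:hilbert}
For all $\delta,\eps>0$ and $m\ge1$ there is $C$ with the following property. For every $\delta$-admissible $r\ge C$ and every $Z\subseteq G$, there is a variety $V$ of degree at most $C$ such that
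\[
\mu(Z\setminus V)\le\eps\qquad\mbox{and}\qquad h_r(Z\cup V)\le h_r(Z)+K(r-m).
\]
\end{theorem}

\begin{corollary}
For all $\delta,m$ there is $c>0$, and for every $\eps>0$ there is then $C$, such that the following holds for $\delta$-admissible $r\ge C$. If $\dim I_r(Z)\ge K(r-m)$, then some $H\in\Poly_C$ satisfies $\mu(\{H\ne0\})\ge c$ and $\mu(Z\cap\{H\ne0\})\le\eps$.
\end{corollary}

\begin{proof}
Choose $m'$ with $4K(r-m')\le K(r-m)$, and apply Theorem~\ref{thm:hilbert} with $m'$. Then $\dim I_r(V)\ge3K(r-m')$. Lemma~\ref{lem:support} below gives $\mu(G\setminus V)>p^{-m'}/2$.
\end{proof}

\subsection{Averages over linear forms}

The next statement takes the place of strong orthogonality in unbounded degree. It follows from Lemma~\ref{lem:cs} by replacing the factors one at a time.

\begin{corollary}\label{cor:orth}
Let $P_1,\dots,P_\ell\in\Poly_r$, and let $(P_{j,0},V_j)$ be the pairs given by Theorem~\ref{thm:main} with $d=\ell$. Then for every system $\{L_1,\dots,L_\ell\}$ and all nonzero $\lambda_j\in\F_p$,
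\[
\left|\E\Big[\prod_{j=1}^\ell\ep\big(\lambda_jP_j(L_j(\X))\big)\Big]-
\E\Big[\prod_{j=1}^\ell1_{V_j}(L_j(\X))\,\ep\big(\lambda_jP_{j,0}(L_j(\X))\big)\Big]\right|\le\ell\eps.
\]
\end{corollary}

Fix a system $\LL$ and nonzero coefficients $\lambda_j$, and let $\kappa$ be the dimension of the span of $\LL$. Define
\[
\Lambda(P)=\E\Big[\ep\Big(\sum_j\lambda_jP(L_j(\X))\Big)\Big],\qquad
\Psi(\gamma)=\min\{h_r(Z):t_\LL(1_Z)\ge\gamma\}.
\]
For example, $\|\ep(P)\|_{U^d}^{2^d}$ has this form, with $\kappa=d+1$.

\begin{corollary}[Large deviations]\label{cor:ld}
Fix $0<\gamma<1$, $\delta,\eta>0$ and $m\ge1$. If $r$ is $\delta$-admissible and large enough, and $P\in\Poly_r$ is uniform, then
\[
\Psi(\gamma-\eta)-K(r-m)\le-\log_p\Pr\big[|\Lambda(P)|\ge\gamma\big]\le\Psi(\gamma)+K(r-m).
\]
If $\gamma=p^{-\kappa t}$ for an integer $t$, then the middle term is within $K(r-m)$ of $K_{n-t}(r)$.
\end{corollary}

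\begin{proof}
Apply Corollary~\ref{cor:orth} with $\eps=\eta/\ell$. If $|\Lambda(P)|\ge\gamma$, then the variety of $P$ has $t_\LL(1_V)\ge\gamma-\eta$. For a fixed pair, $P=P_0$ on $V$ with probability $p^{-h_r(V)}$. A union bound over $\Fam$ gives the first inequality.

For the second, let $Z$ attain $\Psi(\gamma)$. If $t_\LL(1_Z)=1$, then $\Lambda=1$ on $I_r(Z)$ and we are done. Otherwise, adding at most $\ell$ points gives a set $Z'$ with $t_\LL(1_{Z'})\ge\gamma+p^{-nk}$. Let $P$ be uniform in $I_r(Z')$. Each term of the average $\Lambda(P)$ has expectation $0$ or $1$, and it is $1$ when all its points lie in $Z'$. Hence $\E[\Lambda(P)]\ge\gamma+p^{-nk}$, and so $|\Lambda(P)|\ge\gamma$ with probability at least $p^{-nk}$. Finally, $\ell+nk\le K(r-m)$ for large $r$.

Now let $\gamma=p^{-\kappa t}$. A subspace of codimension $t$ shows that $\Psi(\gamma)\le K_{n-t}(r)$. Conversely, $t_\LL(1_Z)\le\mu(Z)^\kappa$. So for small $\eta$, the condition $t_\LL(1_Z)\ge\gamma-\eta$ forces $\mu(Z)\ge p^{-t}-p^{-t-m}$. Theorem~\ref{thm:ghw} then gives $h_r(Z)\ge K_{n-t}(r)-K(r-m)$. Increasing $m$ finishes the proof.
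\end{proof}

For a typical biased polynomial, the exceptional family can be dispensed with.

\begin{corollary}[Typical biased polynomials]\label{cor:typical}
For all $0<\gamma<1$ and $\delta,\eta>0$ there is $C$ such that the following holds for $\delta$-admissible $r\ge C$. For at least a $1-\eta$ fraction of the $P\in\Poly_r$ with $\bias(P)\ge\gamma$, there are a variety $V$ of degree at most $C$ and a value $b\in\F_p$ with
\[
|\mu(V)-\gamma|\le\eta\qquad\mbox{and}\qquad\mu(V\cap\{P\ne b\})\le\eta.
\]
\end{corollary}

\begin{proof}
Let $\eps<1-\gamma$ be small in terms of $\eta$, and fix $j$ with $p^{-j}\le\eps/2$. The interval $[\gamma,\gamma+\eps)$ contains all numbers with some prescribed first $j$ digits in base $p$. Hence for a large enough constant $m$,
\[
D_r(\gamma)-D_r(\gamma+\eps)\ge K_{n-j}(r-j(p-1))\ge p^{-j}K(r-j(p-1))\ge3K(r-m).
\]
By Corollary~\ref{cor:ld} for a single form and Theorem~\ref{thm:ghw}, at least $p^{D_r(\gamma)-K(r-m)}$ polynomials have bias at least $\gamma$. Apply Theorem~\ref{thm:main} with $d=1$. At most $p^{D_r(\gamma+\eps)+K(r-m)}$ polynomials are assigned a variety with $\mu(V)\ge\gamma+\eps$. These make up at most a $p^{-K(r-m)}\le\eta$ fraction of the former.

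Every other polynomial of bias at least $\gamma$ satisfies
$\gamma-\eps\le|\E[1_V\ep(P)]|\le\mu(V)\le\gamma+\eps$.
So there is $\zeta$ with $|\zeta|=1$ and $\E[1_V(1-\mathrm{Re}\,\overline\zeta\ep(P))]\le2\eps$. All $p$th roots of unity, with at most one exception, make an angle of at least $\pi/p$ with $\zeta$. Thus $P$ is constant on $V$ outside a set of measure $2\eps/(1-\cos(\pi/p))$.
\end{proof}

\section{Higher-order Fourier analysis}\label{sec:hofa}

The degrees in this section are bounded, but they may exceed $p$. We therefore need nonclassical polynomials. The lemmas below are variants of results in~\cite{TZ,BFHHL,HHL}. We include proofs, since a weak notion of regularity is enough for us.

\subsection{Inverse theorems}

Let $\T=\mathbb{R}/\mathbb{Z}$ and $\e(t)=e^{2\pi it}$. A function $Q:G\to\T$ is a \emph{nonclassical polynomial} of degree at most $s$ if all its derivatives of order $s+1$ vanish. We normalize so that $Q(0)=0$. By~\cite[Lemma 1.7]{TZ}, $Q$ is then a sum of terms $c_{\alpha,j}x^\alpha/p^{j+1}$, with $0<|\alpha|\le s-j(p-1)$ and $c_{\alpha,j}\in\{0,\dots,p-1\}$. Hence $Q$ takes values in $p^{-s}\mathbb{Z}/\mathbb{Z}$, the polynomial $pQ$ has degree at most $s-1$, and there are $p^{O(n^s)}$ such $Q$.

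\begin{theorem}[Theorems 1.11 and 1.20 in~\cite{TZ}]\label{thm:inverse}
For all $s\ge1$ and $\theta>0$ there are $c>0$ and $M$ such that:
\begin{enumerate}
\item[(i)] If $|f|\le1$ and $\|f\|_{U^{s+1}}\ge\theta$, then $|\E[f\e(-Q)]|\ge c$ for some nonclassical $Q$ of degree at most $s$.
\item[(ii)] If $Q$ is nonclassical of degree at most $s$ and $\|\e(Q)\|_{U^s}\ge\theta$, then $Q$ is a function of at most $M$ nonclassical polynomials of degree at most $s-1$.
\end{enumerate}
\end{theorem}

\subsection{Decomposition theorems}

\begin{definition}[Factors]
A \emph{factor} $\B$ of degree $s$ and complexity $C$ is a list of nonclassical polynomials $Q_1,\dots,Q_C$ together with \emph{levels} $d_i\in\{1,\dots,s\}$ such that $\deg Q_i\le d_i$. Its \emph{atoms} are the level sets of $\B(x)=(Q_1(x),\dots,Q_C(x))$. It is \emph{closed} if each $pQ_i$ is a function of the $Q_j$ of lower level. It is \emph{$\theta$-regular} if it is closed and
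$\|\e(\sum_{i:d_i=D}a_iQ_i)\|_{U^D}\le\theta$
for every $D$ and all $a_i\in\{0,\dots,p-1\}$ that are not all zero.
\end{definition}

\begin{lemma}\label{lem:atoms}
If $V$ is a union of atoms of a factor of degree $s$ and complexity $C$, then $1_V:G\to\F_p$ has degree bounded in terms of $s$ and $C$.
\end{lemma}

\begin{proof}
Write $Q_i=F_i/p^s$, where $F_i$ is a polynomial of degree at most $s$ with nonnegative integer coefficients. By Lucas' theorem, the last $s$ digits of $F_i$ in base $p$ are $\binom{F_i}{p^j}\bmod p$ for $j<s$. Each $\binom{F_i}{p^j}$ is an integer combination of products $\prod_l\binom{x_l}{\alpha_l}$ with $|\alpha|\le sp^j$. On $\{0,\dots,p-1\}^n$ such a product either vanishes or reduces modulo $p$ to a polynomial of degree $|\alpha|$. So $1_V$ is a function of $sC$ polynomials of degree at most $sp^s$.
\end{proof}

\begin{lemma}[Strong decomposition]\label{lem:decomp}
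Let $s\ge1$, $\sigma>0$, and let $\theta:\mathbb{Z}_{\ge0}\to(0,1]$ be arbitrary. For any at most $p$ functions $f_a:G\to[0,1]$, there are a factor $\B$ of degree $s$ and a refinement $\B'$ of it with the following properties. The complexity $C$ of $\B$ is bounded in terms of $s,\sigma,\theta$, the factor $\B$ is $\theta(C)$-regular, and for all $a$,
\[
\|\E(f_a|\B')-\E(f_a|\B)\|_2\le\sigma,\qquad\|f_a-\E(f_a|\B')\|_{U^{s+1}}\le\theta(C).
\]
\end{lemma}

\begin{proof}
We first show that every factor has a regular refinement whose complexity is bounded in terms of its own. Make it closed by adding $pQ_i,p^2Q_i,\dots$ at successively lower levels. Suppose that the current factor has complexity $C$ and that $R=\sum_{d_i=D}a_iQ_i$ violates $\theta(C)$-regularity. By Theorem~\ref{thm:inverse}(ii), $R$ is a function of boundedly many polynomials of degree at most $D-1$. Add these at level $D-1$, with their multiples as before, and delete one $Q_i$ with $a_i\ne0$. Both $a_iQ_i$ and $pQ_i$ are functions of the polynomials that now have level at most $D$, and hence so is $Q_i$. The new factor is therefore closed and refines the old one. The vector that counts the polynomials at levels $s,s-1,\dots,1$ has decreased lexicographically, so the process stops after boundedly many steps.

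Now start with the empty factor $\B$. Given a regular $\B$ of complexity $C$, use Theorem~\ref{thm:inverse}(i) to add polynomials until the second inequality holds. Each addition increases the energy $\sum_a\|\E(f_a|\cdot)\|_2^2$ by at least $c^2$, so this gives a factor $\B'$ of bounded complexity. If the first inequality fails, replace $\B$ by a regular refinement of $\B'$ and repeat. Each round increases the energy by at least $\sigma^2$, and the energy never exceeds $p$.
\end{proof}

\subsection{Orthogonality on flats}

For a regular factor, the distribution of the atoms met by a random flat through $x$ depends essentially only on the atom of $x$.

\begin{lemma}\label{lem:flats}
Let $\B$ be a $\theta$-regular factor of degree $s$ and complexity $C$. Let $F$ take values in $[0,1]$, and let
$\phi(x)=\E_{\y\in G^w}\big[F\big((\B(x+u\cdot\y))_{u\in\F_p^w}\big)\big]$.
Then there is a function $\psi$, constant on the atoms of $\B$, with $\E|\phi-\psi|\le A\theta$, where $A=A(s,w,C)$.
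\end{lemma}

\begin{proof}
The \emph{digit} of $t\in\T=[0,1)$ is $\lfloor pt\rfloor$. The element $t$ is determined by its digit and by $pt\in\T$. Let $Y=Y(x,\y)$ be the vector of the digits of $Q_i(x+u\cdot\y)$, over all $i$ and $u$ with $1\le|u|\le d_i$. By Newton's interpolation formula, the values $Q_i(x+u\cdot\y)$ with $|u|\le d_i$ determine those for all $u$. Since $\B$ is closed, induction on the level shows that $\B(x)$ and $Y$ determine every $\B(x+u\cdot\y)$. Thus $\phi(x)=\E_\y[F'(\B(x),Y)]$ for some $F'$ with values in $[0,1]$. Define $\psi$ in the same way, with $Y$ replaced by a uniform vector. Then $|\phi(x)-\psi(x)|\le\sum_{a\ne0}|\E_\y[\ep(a\cdot Y)]|$. So it suffices to show that
\[
\big|\E_{x,\y}[g(x)\ep(a\cdot Y)]\big|=O(\theta)
\]
for every $a=(a_{i,u})\ne0$ and every $g$ of modulus $1$.

Let $D$ be the highest level at which $a$ is nonzero. The ratio $\ep(\lfloor pt\rfloor)/\e(t)$ depends only on $pt\in\T$. Hence $\ep(a\cdot Y)=\e(\Phi)\Gamma$, where
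\[
\Phi(x,\y)=\sum_{i:d_i=D}\sum_ua_{i,u}Q_i(x+u\cdot\y),
\]
and $\Gamma$ is a function of modulus $1$ of the values $Q_j(x+u\cdot\y)$ with $d_j<D$. The Fourier expansion of $\Gamma$ has boundedly many terms $\e(\Phi')$, each $\Phi'$ having degree less than $D$ in $(x,\y)$. It remains to show that $\Theta=g\,\e(\Phi+\Phi')$ has $|\E\Theta|\le\theta$.

A polynomial of degree at most $D$ on $\F_p^w$ can take arbitrary values on $\{u:|u|\le D\}$. In particular, for each nonzero $u$ in this set, some such polynomial with no constant term is nonzero at $u$ and zero on the rest of the set. So there is a monomial $u^\alpha$ with $1\le|\alpha|\le D$ for which the numbers $b_i=\sum_ua_{i,u}u^\alpha\bmod p$, with $d_i=D$, are not all zero.

Apply the Cauchy--Schwarz inequality $D$ times, taking $\alpha_j$ multiplicative derivatives in the variable $y_j$ for each $j$, and $D-|\alpha|$ in the variable $x$. Call the directions $z_1,\dots,z_D\in G$. The function $g$ disappears because $\alpha\ne0$, and $\Phi'$ disappears because of its degree. The derivative $\Delta_{z_1}\cdots\Delta_{z_D}Q_i$ is independent of the base point and additive in each $z_l$. Hence $Q_i(x+u\cdot\y)$ contributes $u^\alpha\Delta_{z_1}\cdots\Delta_{z_D}Q_i$, and
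\[
|\E\Theta|^{2^D}\le\E\Big[\e\Big(\Delta_{z_1}\cdots\Delta_{z_D}\sum_ib_iQ_i\Big)\Big]
=\Big\|\e\Big(\sum_ib_iQ_i\Big)\Big\|_{U^D}^{2^D}\le\theta^{2^D}.\qedhere
\]
\end{proof}

\section{Restrictions to flats}\label{sec:flats}

Given $\delta$ and $w$, set
\[
N=p^w,\qquad T=\big\lceil\tfrac12(1-\delta)(p-1)w\big\rceil,\qquad R=e^{-\delta^2w/2}.
\]
Let $\Code$ be the space of polynomials of degree less than $T$ on $\F_p^w$, viewed as a code of length $N$. For $\y\in G^w$ define
\[
U_\y=\{P\in\Poly_r:\ (P(x+u\cdot\y))_{u\in\F_p^w}\in\Code\mbox{ for every }x\in G\}.
\]
The coset $P+U_\y$ determines, modulo $\Code$, the restriction of $P$ to every flat with directions $\y$. The next lemma says that this coset has a short description, although $\Code$ has small rate. Having both is what requires $r$ to be admissible.

\begin{lemma}\label{lem:local}
We have $\dim\Code\le RN$. Moreover, if $n\ge w\ge w_0(\delta,m)$ and $r$ is $\delta$-admissible, then $U_\y$ has codimension at most $K(r-m)$ in $\Poly_r$ for every $\y$.
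\end{lemma}

\begin{proof}
The first statement is Hoeffding's inequality. For the second, choose coordinates in which $y_1,\dots,y_w$ lie in the span of the first $w$ basis vectors. A monomial $x^\alpha$ of $\Poly_r$ then lies in $U_\y$ unless $\alpha_1+\dots+\alpha_w\ge T$. For each such exceptional $\alpha$, lower the first $w$ entries by a total of $m$. This gives a vector $\beta$ with $|\beta|\le r-m$ and $\beta_1+\dots+\beta_w\ge T-m$, and each $\beta$ arises at most $w^m$ times.

The set $\{\beta:|\beta|\le r-m\}$ is invariant under permuting coordinates, and the entries of each member have mean at most $(\frac12-\delta)(p-1)$. For large $w$ we have $T-m\ge(\frac12-\frac34\delta)(p-1)w$. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, at most an $e^{-\delta^2w/8}$ fraction of the set has $\beta_1+\dots+\beta_w\ge T-m$. So the codimension is at most $w^me^{-\delta^2w/8}K(r-m)$.
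\end{proof}

We need two more lemmas. The first concerns polynomials with small support.

\begin{lemma}\label{lem:support}
If $\mu(E)\le p^{-j}/2$, then for every $r'$ the polynomials in $\Poly_{r'}$ that are supported on $E$ form a space of dimension at most $2K(r'-j(p-1))$.
\end{lemma}

\begin{proof}
Let $b$ be the dimension, and choose $b$ points of $E$ on which the space takes arbitrary values. For $\y\in G^j$ consider the linear map
\[
P\mapsto\Delta_{y_1}^{p-1}\cdots\Delta_{y_j}^{p-1}P=\sum_{u\in\F_p^j}P(\,\cdot+u\cdot\y),
\]
which lowers the degree by $j(p-1)$. Fix one of the $b$ points $x$. With probability at least $1/2$, no point $x+u\cdot\y$ with $u\ne0$ lies in $E$, and then the map preserves the value at $x$ throughout our space. So for some $\y$ it has rank at least $b/2$.
\end{proof}

Call a distribution $q$ on $\F_p$ \emph{$\eta$-biased} if $|\E_{b\sim q}[\ep(ab)]|\ge\eta$ for some $a\ne0$. The second lemma says that the biased coordinates of a random word can be recovered from its coset modulo any code of small rate.

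\begin{lemma}[Decoding]\label{lem:decode}
Let $\Code\subseteq\F_p^N$ be a subspace of dimension at most $RN$. Let $W\in\F_p^N$ have independent coordinates with distributions $q_1,\dots,q_N$. Then there is a map $\mathrm{Dec}:\F_p^N/\Code\to\F_p^N$ such that
\[
\sum_{u:\ q_u\text{ is }\eta\text{-biased}}\Pr[\mathrm{Dec}(W+\Code)_u\ne W_u]\le p^3RN/\eta^2.
\]
\end{lemma}

\begin{proof}
Let $c\in\Code$ be uniform and independent of $W$, and let $Y=W+c$. The chain rule for mutual information gives $\sum_uI(c;Y_u\mid Y_{<u})\le RN\ln p$.

Suppose $q_u$ is $\eta$-biased at the frequency $a$. Condition on a value of $Y_{<u}$, and let $\pi$ be the conditional law of $c_u$. Since $W_u$ is independent of $(c,Y_{<u})$, the conditional mutual information is the average over $b\sim\pi$ of the relative entropy of $q_u(\cdot-b)$ with respect to $\pi*q_u$. By Pinsker's inequality, tested on the character $\ep(a\,\cdot)$, this is at least
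\[
\frac{\eta^2}2\mathrm{Var}_{b\sim\pi}[\ep(ab)]
=\frac{\eta^2}4\E_{b,b'\sim\pi}|\ep(ab)-\ep(ab')|^2\ge\frac{4\eta^2}{p^2}\Big(1-\max_b\pi(b)\Big).
\]
Estimate $W_u$ by $Y_u-b$, where $b$ maximizes $\pi$. The expected number of errors at biased coordinates is at most $p^2RN\ln p/(4\eta^2)$. Given the coset $W+\Code$, the word $Y$ is uniform in it and independent of $W$. Choosing the best $Y$ in each coset gives a deterministic map.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hilbert}}

We prove a version that allows errors. It implies Theorem~\ref{thm:hilbert}, because $I_r(Z)\subseteq\A(Z)$ and the members of $I_r(Z)$ have exactly $p^{h_r(Z\cup V)-h_r(Z)}$ restrictions to $V$.

\begin{proposition}\label{prop:robust}
For all $\delta,\eps>0$ and $m\ge1$ there are $C$ and $\tau>0$ with the following property. For every $\delta$-admissible $r\ge C$ and every $Z\subseteq G$, there is a variety $V$ of degree at most $C$ such that $\mu(Z\setminus V)\le\eps$, and the polynomials in
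\[
\A(Z)=\{P\in\Poly_r:\ \mu(Z\cap\{P\ne0\})\le\tau\}
\]
have at most $p^{K(r-m)}$ distinct restrictions to $V$.
\end{proposition}

By Lemma~\ref{lem:growth}, choose a constant $m'$ with $(40m'+2p+2)K(r-m')\le K(r-m)$. Choose $w\ge w_0(\delta,m'+1)$ with $R\le\eps/50$, and let $\tau=1/(10N)$. We may assume $r>m'$ and $n\ge w$.

Say that $x$ is \emph{$\y$-determined} if every word of $\Code$ that vanishes on $\{u\ne0:x+u\cdot\y\in Z\}$ also vanishes at $u=0$. Define
\[
\phi(x)=\Pr_\y[x\mbox{ is $\y$-determined}],\qquad S=\{x:\phi(x)\ge0.9\}.
\]
We show in turn that $\phi$ is close to $1$ on most of $Z$, that $\A(Z)$ has few restrictions to $S$, and that $S$ almost contains a suitable variety.

\begin{claim}\label{claim:most}
$\E[1_Z(1-\phi)]\le R$.
\end{claim}

\begin{proof}
For a random flat let $J=\{u:x+u\cdot\y\in Z\}$. Since $\Code$ is translation invariant, the left side is $1/N$ times the expected number of $u\in J$ for which some word of $\Code$ vanishes on $J\setminus\{u\}$ but not at $u$. Such words, one for each $u$, are linearly independent. So there are at most $\dim\Code$ such $u$.
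\end{proof}

\begin{claim}\label{claim:few}
The members of $\A(Z)$ have at most $p^{(40m'+2p)K(r-m')}$ restrictions to $S$.
\end{claim}

\begin{proof}
Given $\y$ and the coset $P+U_\y$, we guess $P(x)$ as follows. If $x$ is $\y$-determined and some word in $(P(x+u\cdot\y))_u+\Code$ vanishes on $\{u\ne0:x+u\cdot\y\in Z\}$, we output its value at $0$, which does not depend on the word. Otherwise we output $0$. For every $P\in\A(Z)$ and $x\in S$, the guess is wrong with probability at most $0.1+N\tau=0.2$ over $\y$.

View each restriction as its graph, a subset of $S\times\F_p$. Suppose these graphs shatter a set of $v$ pairs. The pairs have distinct first coordinates. Choose one polynomial in $\A(Z)$ for each of the $2^v$ traces. For some $\y$, the average number of wrong guesses at these $v$ points is at most $0.2v$. So at least a third of the chosen polynomials have at most $0.3v$ wrong guesses. There are at most $p^{K(r-m'-1)}$ cosets of $U_\y$, and a Hamming ball of radius $0.3v$ in $\{0,1\}^v$ has size at most $2^ve^{-0.08v}$. Hence $1/3\le p^{K(r-m'-1)}e^{-0.08v}$, which gives
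\[
v\le b:=40K(r-m'-1)\ln p.
\]

The restriction of a polynomial to $S$ is determined by its values on a fixed subset of size at most $K(r)$. By the Sauer--Shelah lemma, for every $0<\lambda\le1$ the number of restrictions is at most
\[
\sum_{i\le b}\binom{pK(r)}i\le\exp\big(b\ln(1/\lambda)+\lambda pK(r)\big).
\]
Take $\lambda=K(r-m')/K(r)$, and let $\rho=K(r-m')/K(r-m'-1)$. Log-concavity gives $1/\lambda\le\rho^{m'}$. Therefore $b\ln(1/\lambda)\le bm'\rho=40m'K(r-m')\ln p$, and the claim follows.
\end{proof}

In the next claim it is essential that the exceptional set is small in terms of the degree of the variety.

\begin{claim}\label{claim:variety}
There are an integer $D$, bounded in terms of $\delta,\eps,m$, and a set $V$ with $1_V\in\Poly_D$, such that $\mu(Z\setminus V)\le\eps$ and $\mu(V\setminus S)\le p^{-D-m'}/2$.
\end{claim}

\begin{proof}
Whether $x$ is $\y$-determined is a Boolean function $F$ of the bits $1_Z(x+u\cdot\y)$, $u\ne0$. Extend $F$ multilinearly to $[0,1]^{N-1}$. For $f:G\to[0,1]$ let
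\[
\phi_f(x)=\E_\y\big[F\big((f(x+u\cdot\y))_{u\ne0}\big)\big],
\]
so that $\phi=\phi_{1_Z}$. Apply Lemma~\ref{lem:decomp} to $1_Z$, with $s=N$, $\sigma=1/(100N)$ and a function $\theta$ specified below. Let $C_0$ be the complexity of $\B$, and put $f=\E(1_Z|\B)$ and $f'=\E(1_Z|\B')$.

The function $F$ is a sum of at most $2^N$ products whose factors have the form $t_u$ or $1-t_u$. Apply Lemma~\ref{lem:cs} to each product, with the sign of $\phi-\phi_{f'}$ placed at $u=0$. This gives $\E|\phi-\phi_{f'}|\le N2^N\theta(C_0)$. Next, $F$ is $1$-Lipschitz in each variable, so for \emph{every} $x$,
\[
|\phi_{f'}(x)-\phi_f(x)|\le N\|f'-f\|_1\le0.01.
\]
Finally, Lemma~\ref{lem:flats} gives a function $\psi$, constant on the atoms of $\B$, with $\E|\phi_f-\psi|\le A\theta(C_0)$. Therefore $E=\{|\phi-\psi|>0.03\}$ has measure at most $50(N2^N+A)\theta(C_0)$.

Let $V=\{\psi\ge0.93\}$, and let $D$ be the degree bound from Lemma~\ref{lem:atoms}. Both $A$ and $D$ depend only on $w$ and $C_0$. So we can choose the function $\theta$ in advance to ensure that $\mu(E)\le\frac12\min(\eps,p^{-D-m'})$. Now $V\setminus S\subseteq E$. Also $\phi<0.96$ outside $V\cup E$, so Claim~\ref{claim:most} gives $\mu(Z\setminus V)\le\mu(E)+25R\le\eps$.
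\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:robust}]
Take $V$ from Claim~\ref{claim:variety}. It is the zero set of $1-1_V$. If $P,P'\in\Poly_r$ agree on $S$, then $1_V(P-P')$ has degree at most $r+D$ and is supported on $V\setminus S$. By Lemma~\ref{lem:support} with $j=D+m'$, each restriction to $S$ is compatible with at most $p^{2K(r-m')}$ restrictions to $V$. The result follows from Claim~\ref{claim:few} and the choice of $m'$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Recall that we need a family of at most $p^{K(r-m)}$ pairs $(P_0,V)$ such that every $P\in\Poly_r$ agrees with some $P_0$ on $V$ and is uniform outside $V$. We will locate the set $Z$ on which $P$ is biased, recover most values of $P$ on $Z$ from a short description, and apply Proposition~\ref{prop:robust}.

Choose $\eta>0$ with $(3\eta)^{1/2^d}\le\eps/2$, and a constant $m_1$ with $3K(r-m_1)\le K(r-m)$. Let $C_1$ and $\tau$ be given by Proposition~\ref{prop:robust} for $\delta,\eta,m_1$, and fix the resulting variety $V(Z)$ for every $Z\subseteq G$. Next choose $w\ge w_0(\delta,m_1)$ with $p^3R/\eta^2\le\tau/4$. From here on $N$, $R$, $\Code$ and $U_\y$ refer to this $w$. Set
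\[
s=\max(N,C_1,d),\qquad\sigma=\min\Big(\frac\eta p,\frac\tau{8pN}\Big),\qquad
\theta(C_0)=\min\Big(\frac\eps{4p},\frac\tau{8Np^{(sC_0+1)N}}\Big).
\]

Let $P\in\Poly_r$. Apply Lemma~\ref{lem:decomp} to the functions $f_b=1_{\{P=b\}}$, $b\in\F_p$. We obtain $\B$ and $\B'$, where $\B$ has bounded complexity $C_0$. Let $q_x$ be the distribution $q_x(b)=\E(f_b|\B)(x)$, and define
\[
Z=\{x:q_x\mbox{ is $\eta$-biased}\},\qquad V=V(Z).
\]
The set $Z$ is a union of atoms of $\B$.

\begin{claim}
Condition (ii) of Theorem~\ref{thm:main} holds.
\end{claim}

\begin{proof}
Let $f=\ep(aP)$ with $a\ne0$. Outside $Z$ we have $|\E(f|\B)|<\eta$. So $1_{G\setminus V}\E(f|\B')$ is bounded by $1$ and has $L^1$ norm at most $\eta+\mu(Z\setminus V)+p\sigma\le3\eta$. Its $U^d$ norm is thus at most $\eps/2$.

Write $V=\{H=0\}$ with $\deg H\le s$, so that $1_{G\setminus V}=1-\E_{b\in\F_p}[\ep(bH)]$. Multiplication by a polynomial phase of degree at most $s$ preserves the $U^{s+1}$ norm. Hence
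\[
\|1_{G\setminus V}(f-\E(f|\B'))\|_{U^d}\le2\|f-\E(f|\B')\|_{U^{s+1}}\le2p\theta(C_0)\le\eps/2.\qedhere
\]
\end{proof}

On a random flat, the values of $P$ behave like independent samples from the distributions $q_x$.

\begin{claim}\label{claim:model}
Let $x,\y$ be uniform. Given them, let $W_u\sim q_{x+u\cdot\y}$ be independent for $u\in\F_p^w$. Then the arrays
\[
\big(\B(x+u\cdot\y),P(x+u\cdot\y)\big)_u\qquad\mbox{and}\qquad\big(\B(x+u\cdot\y),W_u\big)_u
\]
have total variation distance at most $\tau/4$.
\end{claim}

\begin{proof}
Fix atoms $A_u$ and values $b_u$. The first array takes this value with probability $\E[\prod_u(1_{A_u}f_{b_u})(x+u\cdot\y)]$. The indicator of an atom is an average of polynomial phases of degree at most $s$, so multiplication by it does not increase the $U^{s+1}$ norm. By Lemma~\ref{lem:cs}, replacing each $f_{b_u}$ by $\E(f_{b_u}|\B')$ changes the probability by at most $N\theta(C_0)$. There are at most $p^{(sC_0+1)N}$ values of the array, so the total change is at most $\tau/8$. We now have the second array with $\B'$ in place of $\B$ in the definition of $q_x$. Coupling the $N$ samples one at a time costs at most $Np\sigma\le\tau/8$ more.
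\end{proof}

For each possible list of atoms $(A_u)_u$, fix the map $\mathrm{Dec}$ that Lemma~\ref{lem:decode} gives for the corresponding distributions. Apply the appropriate map to the coset $(P(x+u\cdot\y))_u+\Code$ of a random flat. By Claim~\ref{claim:model}, the expected fraction of $u$ such that $x+u\cdot\y\in Z$ and the value at $u$ is decoded incorrectly is at most $\tau/4+\tau/4$. So we may fix $\y$ and $u_0$ for which this event, at $u=u_0$, has probability at most $\tau/2$ over $x$. Define $g(x+u_0\cdot\y)$ to be the decoded value. Then
\begin{equation}\label{eq:close}
\mu(Z\cap\{P\ne g\})\le\tau/2.
\end{equation}

Define the \emph{type} of $P$ to consist of $\B$, $Z$, the list of decoding maps, $u_0$, $\y$, and the coset $P+U_\y$. The type determines $g$ and $V$. There are $p^{O(n^s)}$ choices for $\B$ and $\y$. Given these, there are boundedly many choices for $Z$, the decoding maps and $u_0$, and by Lemma~\ref{lem:local} at most $p^{K(r-m_1)}$ choices for the coset. If $C$ is large enough, then $r-m_1>s$ and $n$ is large, so the term $O(n^s)$ is at most $K(r-m_1)$. Hence there are at most $p^{2K(r-m_1)}$ types.

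By (\ref{eq:close}), two polynomials of the same type differ by a member of $\A(Z)$. By Proposition~\ref{prop:robust}, the polynomials of a given type therefore have at most $p^{K(r-m_1)}$ restrictions to $V$. For each type and each restriction that occurs, choose one polynomial $P_0$ with that restriction and put $(P_0,V)$ in $\Fam$. Then condition (i) holds, and $|\Fam|\le p^{3K(r-m_1)}\le p^{K(r-m)}$. This proves Theorem~\ref{thm:main}.\qed

\section{Summary and open problems}\label{sec:open}

For degrees below the middle value $(p-1)n/2$ by a linear margin, varieties of bounded degree account for the failure of a polynomial to be uniform and for the failure of a dense set to be interpolating, up to the errors stated above. Nothing of this kind holds for $r\ge(\frac12+\delta)(p-1)n$, where $K(r)=(1-o(1))p^n$. There a random set $Z$ of density $1/2$ has $h_r(Z)\le|Z|$. A variety of bounded degree that contains most of $Z$ is nearly all of $G$, so its Hilbert function is close to $p^n$.

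The exceptional family in Theorem~\ref{thm:main} has to account for products of two polynomials of degree $r/2$. We do not know whether it needs to be much larger than this.

\begin{problem}
When $r$ is linear in $n$, can $K(r-m)$ in Theorem~\ref{thm:main} be replaced by $K(\lfloor(1-c)r\rfloor)$ for some $c>0$, if $V$ is allowed to have degree $o(n)$?
\end{problem}

Claims~\ref{claim:most} and~\ref{claim:few} are elementary and give good bounds. All of the loss in Theorem~\ref{thm:hilbert} comes from Claim~\ref{claim:variety}.

\begin{problem}
Can the degree of $V$ in Theorem~\ref{thm:hilbert} be taken polynomial in $m$, $1/\delta$ and $\log(1/\eps)$?
\end{problem}

\begin{thebibliography}{99}\small

\bibitem{AS} E.~Abbe and C.~Sandon. A proof that Reed--Muller codes achieve Shannon capacity on symmetric channels. In \emph{FOCS}, 2023.

\bibitem{ASW} E.~Abbe, A.~Shpilka and A.~Wigderson. Reed--Muller codes for random erasures and errors. \emph{IEEE Trans. Inform. Theory}, 61, 2015.

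\bibitem{BOY} P.~Beame, S.~Oveis Gharan and X.~Yang. On the bias of Reed--Muller codes over odd prime fields. \emph{SIAM J. Discrete Math.}, 34, 2020.

\bibitem{BHL} I.~Ben-Eliezer, R.~Hod and S.~Lovett. Random low-degree polynomials are hard to approximate. \emph{Comput. Complexity}, 21, 2012.

\bibitem{BFHHL} A.~Bhattacharyya, E.~Fischer, H.~Hatami, P.~Hatami and S.~Lovett. Every locally characterized affine-invariant property is testable. In \emph{STOC}, 2013.

\bibitem{BL} A.~Bhowmick and S.~Lovett. The list decoding radius of Reed--Muller codes over small fields. In \emph{STOC}, 2015.

\bibitem{BV} A.~Bogdanov and E.~Viola. Pseudorandom bits for polynomials. \emph{SIAM J. Comput.}, 39, 2010.

\bibitem{GP} B.~Green and S.~Peluse. A polynomial inverse theorem for the $U^4(\mathbf{F}_p^n)$-norm. arXiv:2612.13906, 2026.

\bibitem{GT} B.~Green and T.~Tao. The distribution of polynomials over finite fields, with applications to the Gowers norms. \emph{Contrib. Discrete Math.}, 4, 2009.

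\bibitem{GTlinear} B.~Green and T.~Tao. Linear equations in primes. \emph{Ann. of Math.}, 171, 2010.

\bibitem{HHL} H.~Hatami, P.~Hatami and S.~Lovett. General systems of linear forms: equidistribution and true complexity. \emph{Adv. Math.}, 292, 2016.

\bibitem{HL} H.~Hatami and S.~Lovett. Higher-order Fourier analysis of $\F_p^n$ and the complexity of systems of linear forms. \emph{Geom. Funct. Anal.}, 21, 2011.

\bibitem{HP} P.~Heijnen and R.~Pellikaan. Generalized Hamming weights of $q$-ary Reed--Muller codes. \emph{IEEE Trans. Inform. Theory}, 44, 1998.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.

\bibitem{Janzer} O.~Janzer. Polynomial bound for the partition rank vs the analytic rank of tensors. \emph{Discrete Anal.}, 2020.

\bibitem{KL} T.~Kaufman and S.~Lovett. Worst case to average case reductions for polynomials. In \emph{FOCS}, 2008.

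\bibitem{KLP} T.~Kaufman, S.~Lovett and E.~Porat. Weight distribution and list-decoding size of Reed--Muller codes. \emph{IEEE Trans. Inform. Theory}, 58, 2012.

\bibitem{KS} P.~Keevash and B.~Sudakov. Set systems with restricted cross-intersections and the minimum rank of inclusion matrices. \emph{SIAM J. Discrete Math.}, 18, 2005.

\bibitem{Manners} F.~Manners. True complexity and iterated Cauchy--Schwarz. arXiv:2109.05731, 2021.

\bibitem{Milicevic} L.~Mili\'cevi\'c. Polynomial bound for partition rank in terms of analytic rank. \emph{Geom. Funct. Anal.}, 29, 2019.

\bibitem{NW} Z.~Nie and A.~Y. Wang. Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry. \emph{J. Combin. Theory Ser. A}, 134, 2015.

\bibitem{RP} G.~Reeves and H.~D. Pfister. Reed--Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity. \emph{IEEE Trans. Inform. Theory}, 70, 2024.

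\bibitem{SS} O.~Sberlo and A.~Shpilka. On the performance of Reed--Muller codes with respect to random errors and erasures. In \emph{SODA}, 2020.

\bibitem{TZ} T.~Tao and T.~Ziegler. The inverse conjecture for the Gowers norm over finite fields in low characteristic. \emph{Ann. Comb.}, 16, 2012.

\bibitem{Wei} V.~K. Wei. Generalized Hamming weights for linear codes. \emph{IEEE Trans. Inform. Theory}, 37, 1991.

\end{thebibliography}

\end{document}
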